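\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\hgt}{\operatorname{ht}}

\title{When does the Morse boundary embed in the Martin boundary?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cordes, Dussaule and Gekhtman injected the Morse boundary of a non-elementary hierarchically hyperbolic group into its Martin boundary, and asked whether this map is an embedding for the Cashen--Mackay topology. We show that it is one exactly when the group is hyperbolic relative to subgroups with empty Morse boundary. We also show that the injection exists, and is continuous for this topology, on every finitely generated group and for every admissible random walk with superexponential moments and spectral radius less than $1$. The last condition cannot be dropped: we construct an amenable group with a Morse geodesic ray that does not converge in the Martin compactification of the simple random walk.
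\end{abstract}

\maketitle

\section{Introduction}

The boundary of a hyperbolic group can be built either from geodesics or from a random walk, and Ancona \cite{An} proved that the two constructions agree. Both extend to an arbitrary finitely generated group $\Gamma$, where they usually give different spaces.

The geometric extension is the Morse boundary $\partial_M\Gamma$ \cite{Co}. A geodesic is \emph{Morse} if quasi-geodesics with endpoints on it stay within a distance of it that depends only on their constants. The function giving this distance is a \emph{Morse gauge}, and $\partial_M\Gamma$ is the set of asymptotic classes of Morse rays. It carries two topologies invariant under quasi-isometry: the direct limit topology over all gauges, and the coarser, metrizable topology of Cashen and Mackay \cite{CM}.

The probabilistic extension is the Martin boundary $\partial_\mu\Gamma$ of a transient random walk with step distribution $\mu$. We always assume that $\mu$ is \emph{admissible}, meaning that its support generates $\Gamma$ as a semigroup.

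\medskip
Cordes, Dussaule and Gekhtman \cite[Theorem~1.1]{CDG} proved that the identity of $\Gamma$ extends to an injection $\Phi\colon\partial_M\Gamma\to\partial_\mu\Gamma$ which is continuous for the direct limit topology. They assume that $\mu$ is finitely supported and that $\Gamma$ is non-elementary and either hierarchically hyperbolic, or hyperbolic relative to subgroups with empty Morse boundary. Liu and Yang \cite{LY} extended this, with the same measures and the same topology, to all non-amenable groups.

One would like to have a topological embedding for the Cashen--Mackay topology, and no hypothesis on the group. We first prove continuity for that topology, under weaker assumptions. We then show that neither wish can be granted in general.

Say that $\mu$ has \emph{superexponential moments} if $\sum_g\mu(g)C^{|g|}<\infty$ for all $C$, and let $\rho(\mu)=\limsup\mu^{*n}(e)^{1/n}$ be its spectral radius.

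\begin{theorem}\label{thm:map}
Let $\Gamma$ be a finitely generated group and let $\mu$ be an admissible probability measure with superexponential moments and $\rho(\mu)<1$. Then every Morse geodesic ray converges to a minimal point of $\partial_\mu\Gamma$. The resulting map $\Phi\colon\partial_M\Gamma\to\partial_\mu\Gamma$ is equivariant, injective, and continuous for the Cashen--Mackay topology.
\end{theorem}

The condition $\rho(\mu)<1$ holds if $\Gamma$ is non-amenable, and also if the walk has non-zero drift under a homomorphism to $\Z$. The moment condition is the one used by Gou\"ezel \cite{Go} for hyperbolic groups, and his examples show that exponential tails are not enough.

It is asked in \cite{CDG} whether, for hierarchically hyperbolic groups, $\Phi$ is a homeomorphism onto its image for the Cashen--Mackay topology. Our second result is a complete answer. Such a group is called \emph{non-elementary} if its largest acylindrical action \cite{ABD} is non-elementary.

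\begin{theorem}\label{thm:hhg}
Let $\Gamma$ be a non-elementary hierarchically hyperbolic group and let $\mu$ be admissible and finitely supported. Then $\Phi$ is a homeomorphism onto its image for the Cashen--Mackay topology if and only if $\Gamma$ is hyperbolic relative to a finite, possibly empty, family of subgroups with empty Morse boundary.
\end{theorem}

Sufficiency was observed in \cite{CDG}; what is new is necessity. The theorem applies to mapping class groups of complexity at least $2$, and to one-ended right-angled Artin groups that are not direct products. These are not relatively hyperbolic \cite{BDM}. So for each of them, and for every such $\mu$, the Martin boundary induces a metrizable topology on $\partial_M\Gamma$ that is strictly coarser than the Cashen--Mackay topology.

Our third result shows that the hypothesis $\rho(\mu)<1$ in Theorem~\ref{thm:map} cannot be removed, and hence neither can non-amenability in the theorem of Liu and Yang.

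\begin{theorem}\label{thm:amenable}
There is a $2$-generated group $\Gamma$ which is (locally finite)-by-$\Z$, hence amenable, on which the simple random walk is transient, and which has a Morse geodesic ray $\gamma$ with the following properties.
\begin{enumerate}
\item The ray $\gamma$ does not converge in the Martin compactification.
\item Every translate of $\gamma$ accumulates at the constant function $1$, although these translates do not all represent the same point of $\partial_M\Gamma$.
\end{enumerate}
\end{theorem}

We do not characterize the walks with $\rho(\mu)=1$ for which $\Phi$ exists.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains background and two lemmas on paths that escape from a Morse ray. Section~\ref{sec:dev} proves deviation inequalities. As in \cite{MS,CDG,LY}, they come from comparing the small weight of long trajectories with the divergence of Morse geodesics. Section~\ref{sec:map} proves Theorem~\ref{thm:map}. Its main point is that convergence in the Martin boundary can be tested on paths with \emph{one} multiplicative constant, whereas the Cashen--Mackay topology involves all constants. Section~\ref{sec:hhg} exploits this gap to prove Theorem~\ref{thm:hhg}. Section~\ref{sec:amenable} proves Theorem~\ref{thm:amenable} and is independent of Sections~\ref{sec:dev}--\ref{sec:hhg}.

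\section{Random walks and Morse geodesics}\label{sec:prelim}

Fix a finite symmetric generating set $\mathcal S$, with word metric $d$, and put $|x|=d(e,x)$. A \emph{path} is an edge path in the Cayley graph, parametrized by length. It is a \emph{$Q$-quasi-geodesic} if each subpath has length at most $Q$ times the distance between its endpoints. Balls are closed.

\subsection{The Martin boundary}
We refer to \cite{Wo} for background. A \emph{trajectory} is a finite sequence $(\omega_0,\dots,\omega_n)$ in $\Gamma$, and its \emph{weight} is $\prod\mu(\omega_{i-1}^{-1}\omega_i)$. The Green function $G(x,y)$ is the total weight of the trajectories from $x$ to $y$. The probability of reaching $y$ from $x$ is $F(x,y)=G(x,y)/G(e,e)$. We put
\[
d_G=-\log F,\qquad K(x,y)=G(x,y)/G(e,y).
\]
A sequence $y_n\to\infty$ converges to $\xi\in\partial_\mu\Gamma$ when $K(\cdot,y_n)$ converges pointwise to the function $K_\xi$ that defines $\xi$. The point $\xi$ is \emph{minimal} if $K_\xi$ is harmonic and every harmonic $u$ with $0\le u\le K_\xi$ is a multiple of $K_\xi$.

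There is $C_0\geq1$ such that every non-negative superharmonic function $u$ satisfies
\begin{equation}\label{eq:harnack}
u(x)\ge F(x,y)u(y),\qquad u(y)\le C_0^{d(x,y)}u(x).
\end{equation}
The second inequality applies to $G$ in each of its variables. The first gives
\begin{equation}\label{eq:triangle}
G(x,p)G(p,y)\le G(e,e)G(x,y).
\end{equation}
If $\mu$ has superexponential moments, then every $K_\xi$ is harmonic, by \eqref{eq:harnack} and dominated convergence.

\subsection{Escaping paths}
We use the following form of the Morse property. It is \cite[Theorem~2.2]{CM}, applied to subsegments.

\begin{lemma}\label{lem:rec}
Given a Morse gauge and $Q\geq1$, there is $D=D(Q)$ with the following property. If $\gamma$ is a geodesic with this gauge, then every path of length at most $Q(b-a)$ from $\gamma(a)$ to $\gamma(b)$ has a vertex within $D$ of the middle third of $\gamma[a,b]$.
\end{lemma}

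Let $\gamma$ be a Morse geodesic ray from $e$ representing $\zeta\in\partial_M\Gamma$. The Cashen--Mackay topology has a neighborhood basis $U(\zeta,r)$, $r\geq1$, at $\zeta$. If $\eta\in U(\zeta,r)$, then every continuous quasi-geodesic ray from $e$ representing $\eta$ comes within $\kappa$ of $\gamma[r,\infty)$, where $\kappa$ depends only on $\zeta$ and on the quasi-geodesic constants \cite[Section~5]{CM}.

Call a path $c$ starting at $e$ \emph{$(L,A)$-escaping} if
\[
d(c(s),\gamma)\ge s/L-A\quad\text{for all }s.
\]
Here $L\geq1$. Let $\cE_\gamma(L,A)$ be the set of endpoints of such paths.

\begin{lemma}\label{lem:straight}
Every $x\in\cE_\gamma(L,A)$ is the endpoint of a $(4L,A)$-escaping $2L$-quasi-geodesic.
\end{lemma}

\begin{proof}
Let $c$ be an $(L,A)$-escaping path to $x$. Give cost $1$ to the edges of $c$ and cost $2L$ to all other edges. A path $c'$ of least cost from $e$ to $x$ is a $2L$-quasi-geodesic.

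Let $z=c'(s)$. If $z=c(j)$, then $s\le j$ and the required inequality holds. Otherwise $z$ lies on a subpath of $c'$, of length $l$, that runs from some $c(i)$ to some $c(j)$ and uses no edge of $c$. Put $m=\max(i,j)$. Minimality gives $2Ll\le m$ and $s\le i+l\le2m$. Hence $d(z,\gamma)\ge m/L-A-l\ge s/(4L)-A$.
\end{proof}

\begin{lemma}\label{lem:CM}
Fix $L$ and $A$. Suppose that each $\eta_n\in\partial_M\Gamma$ is represented by a ray that contains points of $\cE_\gamma(L,A)$ arbitrarily far from $e$. Then $\eta_n$ does not converge to $\zeta$ in the Cashen--Mackay topology.
\end{lemma}

\begin{proof}
Fix $n$ and apply Lemma~\ref{lem:straight} to these points. As $\eta_n$ is Morse, the resulting quasi-geodesics stay in a bounded neighborhood of the ray. A subsequential limit is a $(4L,A)$-escaping $2L$-quasi-geodesic ray representing $\eta_n$. It can be within $\kappa$ of $\gamma$ only at times $s\le4L(\kappa+A+1)$. So there is $r$, independent of $n$, with $\eta_n\notin U(\zeta,r)$.
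\end{proof}

\section{Deviation inequalities}\label{sec:dev}

In this section and the next, $\mu$ is as in Theorem~\ref{thm:map}. The \emph{interpolation} of a trajectory is the path obtained by joining its consecutive points by chosen geodesics. The first lemma involves no geometric assumption.

\begin{lemma}\label{lem:efficient}
There is $L\ge1$ such that for every $\epsilon>0$ there is $A$ with the following property. Let $x,y,p\in\Gamma$. Outside a family of total weight at most $\epsilon G(x,y)$, every trajectory from $x$ to $y$ has an interpolation $c$ such that:
\begin{enumerate}
\item[(a)] $|i-j|\le L\big(d(p,c(i))+d(p,c(j))\big)+A$ for all $i,j$;
\item[(b)] each $c(i)$ is within $d(p,c(i))/100+A$ of a point of the trajectory.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\psi$ with $\psi(k)\ge k$, $\psi(k)/k\to\infty$ and $\sum\mu(g)e^{\psi(|g|)}C_0^{|g|}<\infty$. The \emph{cost} of a trajectory is the sum of $\psi(|g|)$ over its increments $g$.

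Take $1<r<1/\rho(\mu)$ and put $u(x)=\sum_n r^n\mu^{*n}(x^{-1})$. Then $\sum_g\mu(g)u(xg)\le u(x)/r$. For small $\beta>0$, dominated convergence gives
\[
\theta:=\frac1r+\sum_g\mu(g)\big(e^{\beta\psi(|g|)}-1\big)C_0^{|g|}<1 .
\]
By \eqref{eq:harnack}, the measure $\tilde\mu(g)=\mu(g)e^{\beta\psi(|g|)}$ satisfies $\sum_g\tilde\mu(g)u(xg)\le\theta u(x)$. Hence $\tilde\mu^{*n}(z^{-1}z')\le\theta^nC_0^{d(z,z')}$. So the trajectories from $z$ to $z'$ of cost more than $T$ have total weight at most $(1-\theta)^{-1}C_0^{d(z,z')}e^{-\beta T}$.

Write $n(z)=d(p,z)$, and choose $L_0\ge1$ with $e^{\beta L_0}\ge2|\mathcal S|C_0^2$. Discard every trajectory that contains a subtrajectory, from some $z$ to some $z'$, of cost more than $L_0(n(z)+n(z'))+A_0$. By \eqref{eq:harnack} and \eqref{eq:triangle},
\[
G(x,z)G(z',y)\le C_0^{n(z)+n(z')}G(e,e)G(x,y).
\]
The discarded weight is therefore at most
\[
\frac{G(e,e)}{1-\theta}\,e^{-\beta A_0}\Big(\sum_z(2|\mathcal S|)^{-n(z)}\Big)^2G(x,y).
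\]
This is at most $\epsilon G(x,y)$ when $A_0$ is large.

Consider a remaining trajectory. If $c(i)$ lies on the geodesic of a jump of length $k$, then $\psi(k)\le L_0(2n(c(i))+k)+A_0$. Since $\psi$ is superlinear, $k\le n(c(i))/100+A'$ for a constant $A'$. This is (b). Finally, $|i-j|$ is at most the cost of the smallest subtrajectory whose interpolation contains $c[i,j]$. This gives (a) with $L=2L_0$.
\end{proof}

For a geodesic $\gamma$ and a parameter $t$, put
\[
\cC^-(t)=\bigcup_{a\le t}B\Big(\gamma(a),\frac{t-a}5\Big),\qquad
\cC^+(t)=\bigcup_{b\ge t}B\Big(\gamma(b),\frac{b-t}5\Big).
\]
For finitely supported measures on non-amenable groups, Ancona inequalities of the following kind are due to Liu and Yang \cite{LY}.

\begin{proposition}\label{prop:ancona}
For each Morse gauge there is $C$ such that, for every geodesic $\gamma$ with this gauge, every $t$, and all $x\in\cC^-(t)$ and $y\in\cC^+(t)$,
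\[
C^{-1}G(x,\gamma(t))G(\gamma(t),y)\le G(x,y)\le CG(x,\gamma(t))G(\gamma(t),y).
\]
\end{proposition}

\begin{proof}
The lower bound is \eqref{eq:triangle}. For the upper bound, apply Lemma~\ref{lem:efficient} with $p=\gamma(t)$ and $\epsilon=1/2$. Let $c$ be an interpolation satisfying (a) and (b), and put $D=D(3L)$.

Let $j$ be the first time at which $c$ is within $D$ of $\cC^+(t)$. Let $i\le j$ be the last time at which it is within $D$ of $\cC^-(t)$. Choose $a\le t\le b$ with
\[
d(c(i),\gamma(a))\le(t-a)/5+D,\qquad d(c(j),\gamma(b))\le(b-t)/5+D,
\]
and put $n=b-a$. Extend $c[i,j]$ by two geodesics to a path from $\gamma(a)$ to $\gamma(b)$. By (a), its length is at most $n/5+2D+L(6n/5+2D)+A$.

Suppose that $n$ exceeds a suitable constant. Then this length is at most $3Ln$, and the two added geodesics are farther than $D$ from the middle third of $\gamma[a,b]$. By Lemma~\ref{lem:rec}, some $c(k)$ with $i<k<j$ is within $D$ of $\gamma$. This contradicts the choice of $i$ or of $j$.

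So $n$ is bounded, and so is $d(p,c(i))$. By (b), the trajectory visits a ball $B(p,r)$ of uniform radius. Thus $G(x,y)\le2\sum_{z\in B(p,r)}G(x,z)G(z,y)$, and \eqref{eq:harnack} concludes the proof.
\end{proof}

\section{The map to the Martin boundary}\label{sec:map}

Let $\gamma$ be a Morse geodesic ray from $e$ representing $\zeta$, and put
\[
\cC_R=\bigcup_{T\ge R}B(\gamma(T),T/10).
\]

\subsection{Construction and injectivity}
The minimality argument below is the classical one, also used in \cite{CDG}.

\begin{lemma}\label{lem:cone}
There is a minimal point $\Phi(\zeta)$ such that $z_n\to\Phi(\zeta)$ whenever $z_n\in\cC_{R_n}$ and $R_n\to\infty$.
\end{lemma}

\begin{proof}
We have $\cC_{2t}\subset\cC^+(t)$ and $B(e,t/5)\subset\cC^-(t)$. So Proposition~\ref{prop:ancona} gives $C$ such that, for $z\in\cC_{2t}$ and $|y|\le t/5$,
\begin{equation}\label{eq:cone}
C^{-1}\le\frac{K(y,z)}{K(y,\gamma(t))}\le C,\qquad F(e,\gamma(t))K(\gamma(t),z)\ge C^{-1}.
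\end{equation}
Choose $t_k\to\infty$ such that $K(\cdot,\gamma(t_k))$ converges, say to $h$. By \eqref{eq:harnack}, every harmonic $u\geq0$ satisfies
\[
u(y)\ge K(y,\gamma(t_k))\,F(e,\gamma(t_k))\,u(\gamma(t_k)).
\]
Suppose also that $u\le h$. For infinitely many $k$, one of $u$ and $h-u$ is at least $h/2$ at $\gamma(t_k)$. By the second part of \eqref{eq:cone}, that function is at least $h/(2C)$ everywhere.

If $u/h$ were not constant, a linear combination $u'$ of $u$ and $h$ would satisfy $\inf u'/h=0$ and $\sup u'/h=1$, contradicting what we just proved. So $h$ is minimal. By the first part of \eqref{eq:cone}, every limit point of $K(\cdot,z_n)$ is at most $Ch$, and hence equals $h$.
\end{proof}

A ray asymptotic to $\gamma$ eventually lies in each $\cC_R$. So $\Phi$ is well defined and equivariant.

To prove injectivity, join $\zeta'\ne\zeta$ by a Morse geodesic line $\alpha$ from $\zeta'$ to $\zeta$ \cite[Proposition~3.11]{Co}. By equivariance we may assume that $\alpha(0)=e$. For $t>0$, Proposition~\ref{prop:ancona} gives
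\[
K_{\Phi(\zeta)}(\alpha(t))\ge\frac1{CG(e,\alpha(t))},\qquad K_{\Phi(\zeta')}(\alpha(t))\le CG(\alpha(t),e).
\]
If $\Phi(\zeta)=\Phi(\zeta')$, then $G(e,\alpha(t))G(\alpha(t),e)\ge C^{-2}$ for all $t>0$. This is impossible, since $\sum_xG(e,x)G(x,e)=\sum_n(n+1)\mu^{*n}(e)<\infty$.

\subsection{Continuity}

\begin{proposition}\label{prop:escape}
There is $L_\mu$, depending only on $\mu$ and $\mathcal S$, with the following property. For every neighborhood $O$ of $\Phi(\zeta)$ in the Martin compactification, there is $A$ such that $\Gamma\setminus O\subset\cE_\gamma(L_\mu,A)$.
\end{proposition}

\begin{proof}
Put $L_\mu=20L$, with $L$ as in Lemma~\ref{lem:efficient}. It suffices to show that if $x_n\notin\cE_\gamma(L_\mu,n)$ for all $n$, then $x_n\to\Phi(\zeta)$. Note that $|x_n|>n$.

Fix $\epsilon$ and $R$, and apply Lemma~\ref{lem:efficient} with $p=e$. A point $w\notin\cC_R$ satisfies $d(w,\gamma)\ge|w|/11-R$. So if a trajectory from $e$ satisfies (a) and (b) and avoids $\cC_R$, then
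\[
d(c(i),\gamma)\ge|c(i)|/20-R-2A\ge i/L_\mu-R-3A .
\]
For large $n$, such a trajectory cannot end at $x_n$. Hence the trajectories from $e$ to $x_n$ that visit $\cC_R$ have weight at least $(1-\epsilon)G(e,x_n)$.

Let $G'(z,x_n)$ be the weight of the trajectories from $z$ to $x_n$ that do not visit $\cC_R$ after time $0$. Splitting at the last visit to $\cC_R$, we get for each $y$
\[
G(y,x_n)\ge\sum_{z\in\cC_R}K(y,z)G(e,z)G'(z,x_n)\ge(1-\epsilon)G(e,x_n)\inf_{z\in\cC_R}K(y,z).
\]
By Lemma~\ref{lem:cone}, every limit point $h$ of $K(\cdot,x_n)$ satisfies $h\ge K_{\Phi(\zeta)}$. Both functions are harmonic and equal to $1$ at $e$, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
Only continuity remains. Suppose that $\eta_n\to\zeta$ and that, along a subsequence, $\Phi(\eta_n)$ lies outside a closed neighborhood $O$ of $\Phi(\zeta)$. Then all sufficiently distant points of a ray to $\eta_n$ lie outside $O$, hence in $\cE_\gamma(L_\mu,A)$. This contradicts Lemma~\ref{lem:CM}.
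\end{proof}

\section{The inverse map for hierarchically hyperbolic groups}\label{sec:hhg}

\subsection{A dichotomy}
Let $\Gamma$ be a non-elementary hierarchically hyperbolic group. We use the structure with unbounded products of \cite[Section~3]{ABD}. Let $\mathbf S$ be the maximal domain and put $X=C\mathbf S$. Call a domain $U\ne\mathbf S$ \emph{big} if $CU$ is unbounded. We need the following facts.

\begin{enumerate}
\item[(H1)] The projections $\pi_U\colon\Gamma\to CU$ are equivariant, uniformly coarsely Lipschitz and coarsely onto. There are finitely many orbits of big domains, and the other non-maximal domains have uniformly bounded diameter. A bound on $\sup_Ud_U(x,y)$ gives a bound on $d(x,y)$. Given $x$ and $y$, only finitely many $d_U(x,y)$ exceed a fixed large threshold \cite{BHS2}.
\item[(H2)] The standard product region $P_U$ is hierarchically quasiconvex and uniformly quasi-isometric to a product $F_U\times E_U$ of quasi-geodesic spaces. Its projection to $CV$ is uniformly bounded unless $V\sqsubseteq U$ or $V\perp U$ \cite[Section~5]{BHS2}. If $U\neq\mathbf S$ and $F_U$ is unbounded, then $E_U$ is unbounded \cite{ABD}.
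\item[(H3)] Coning off all parallel copies of the $F_U$, $U\ne\mathbf S$, gives a space quasi-isometric to $X$ \cite[Corollary~2.9]{BHS1}. The action on $X$ is acylindrical. If $g$ is loxodromic on $X$, then a geodesic ray $\gamma$ following $\{g^i\}_{i\geq0}$ is Morse, projects to a quasi-geodesic in $X$, and is contracting \cite[Theorems~B and~D]{ABD}. The last property means that some coarsely Lipschitz coarse retraction onto $\gamma$ is uniformly bounded on the balls $B(z,d(z,\gamma)/C)$.
\item[(H4)] For each subgroup $H$ there is a finite $H$-invariant set of domains $W$, each with $\pi_W(H)$ unbounded, such that every $U$ with $\pi_U(H)$ unbounded is nested in one of them \cite[Theorem~5.1]{PS}.
\end{enumerate}

The next proposition is close in spirit to the criteria for relative hyperbolicity of Russell \cite{Ru} and of Abbott, Behrstock and Russell \cite{ABR}.

\begin{proposition}\label{prop:dichotomy}
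Suppose that $\Gamma$ is not hyperbolic relative to subgroups with empty Morse boundary. Then there are a loxodromic element $g$, a set $Z\subset\Gamma$ with bounded image in $X$, and an unbounded coarsely connected set $Z_0$ with $Z_0\cup gZ_0\subset Z$, such that for some $C$:
\begin{enumerate}
\item[$(*)$] any $p,q\in Z$ are joined, in the $C$-neighborhood of $Z$, by a path of length at most $C\max(|p|,|q|)+C$ that stays at distance at least $\min(|p|,|q|)/C-C$ from $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be the graph whose vertices are the big domains and whose edges are the orthogonal pairs.

Suppose first that some loxodromic $g$ preserves a component of $Y$. Choose big domains $U_0\perp U_1\perp\dots\perp U_m=gU_0$, and put $Z=\bigcup P_{U_i}$ and $Z_0=P_{U_0}$. Each $P_{U_i}$ satisfies $(*)$: in a product of two unbounded spaces, one moves one coordinate at a time while the other is large. By partial realization, $P_{U_i}\cap P_{U_{i+1}}$ is unbounded, and hierarchy paths between its points stay near both regions. So the two regions come uniformly close to each other at every distance from $e$. It follows that $Z$ satisfies $(*)$.

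Suppose now that no loxodromic element preserves a component. We show that $\Gamma$ is hyperbolic relative to the stabilizers of the components.

Let $U\ne\mathbf S$ have $F_U$ unbounded. By (H1) and (H2), there are big domains nested in $U$ and big domains orthogonal to $U$. They all lie in one component of $Y$, which we denote by $[U]$.

We claim that only finitely many components have the form $[U]$ with $e\in P_U$. Indeed, such a $P_U$ is unbounded and uniformly coarsely connected. So it contains a point $x$, in a fixed ball, for which some $d_V(e,x)$ exceeds a large fixed threshold. Then $V\in[U]$ by (H2), and by (H1) there are only finitely many pairs $(x,V)$. This proves the claim.

Let $Y_0$ be a component and $H$ its stabilizer. By the claim, the union of the $P_U$ with $[U]=Y_0$ consists of finitely many $H$-orbits. So it is at finite Hausdorff distance from $H$. In particular $\pi_U(H)$ is unbounded for $U\in Y_0$. On the other hand, $H$ contains no loxodromic element, so it has bounded orbits in $X$ \cite[Theorem~1.1]{Os}. By (H4), some $W\in Y_0$ has a finite $H$-orbit. Therefore $H$ is at finite Hausdorff distance from $P_W$. This has two consequences. First, $H$ is quasi-isometric to a product of unbounded spaces, so its Morse boundary is empty. Second,
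\begin{equation}\label{eq:bddproj}
\sup_{V\notin Y_0}\operatorname{diam}\pi_V(H)<\infty .
\end{equation}

Let $Y_1,\dots,Y_m$ represent the orbits of components, with stabilizers $H_1,\dots,H_m$. Let $\widehat\Gamma$ be the Cayley graph for $\mathcal S\sqcup H_1\sqcup\dots\sqcup H_m$. The map $\widehat\Gamma\to X$ is coarsely Lipschitz. Each parallel copy of an $F_U$ is either uniformly bounded or uniformly close to a subset of a coset of some $H_i$. So $\widehat\Gamma$ is quasi-isometric to $X$ by (H3), and is hyperbolic.

Let $h\in H_i$ be joined to $e$ by a path of length $n$ in $\widehat\Gamma$ that uses no $H_i$-edge of the coset $H_i$. For $V\in Y_i$, each edge of this path moves $\pi_V$ by a bounded amount, by \eqref{eq:bddproj}. For $V\notin Y_i$, the distance $d_V(e,h)$ is bounded, again by \eqref{eq:bddproj}. By (H1), there are finitely many such $h$ for each $n$.

Thus $\{H_i\}$ is hyperbolically embedded in $\Gamma$ with respect to the finite set $\mathcal S$. By \cite[Proposition~4.28]{DGO}, $\Gamma$ is hyperbolic relative to $\{H_i\}$, contrary to our assumption.
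\end{proof}

\subsection{Slow spirals}
We now build paths that spiral outwards around the axis of $g$, so slowly that the random walk cannot follow them. Incerti-Medici \cite{IM} used the gap between geodesics and quasi-geodesics in a related way, to separate the Cashen--Mackay and visual topologies for the Croke--Kleiner group.

\begin{proposition}\label{prop:spiral}
Let $g$, $Z$ and $Z_0$ be as in Proposition~\ref{prop:dichotomy}, and let $\zeta\in\partial_M\Gamma$ be the attracting point of $g$. There are $\eta_n\in\partial_M\Gamma$ such that $\Phi(\eta_n)\to\Phi(\zeta)$, while $\eta_n$ does not converge to $\zeta$ in the Cashen--Mackay topology.
\end{proposition}

\begin{proof}
Let $\gamma$ be a geodesic ray from $e$ to $\zeta$. Let $\lambda\in(1,2]$ be a parameter, to be chosen at the end. The letter $C$ denotes constants that may depend on $L_\mu$, but not on $\lambda$, $n$, or the constant $A$ below.

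We begin with two estimates. If $z$ is in a fixed neighborhood of $g^iZ$, then (H3) gives
\[
d(g^i,\gamma(t))\le Cd_X(g^i,\gamma(t))+C\le Cd(z,\gamma(t))+C
\]
for all $t$. Hence
\begin{equation}\label{eq:away}
d(z,\gamma)\ge d(z,g^i)/C-C .
\end{equation}
Next, every path $c$ from $e$ to $g^n$ satisfies
\begin{equation}\label{eq:qh}
n\le C+C\sum_s\frac1{1+d(c(s),\gamma)} .
\end{equation}
To see this, cut $c$ into pieces, the piece starting at $z$ having length $\max(1,\lfloor d(z,\gamma)/C\rfloor)$. Each piece moves the retraction of (H3) by a bounded amount. Each piece but the last contributes a definite amount to the sum.

\emph{The sequence.} For $r\ge1$ choose $p(r)\in Z_0$ with $\big||p(r)|-r\big|\le C$, and put $q_i=g^ip(\lambda^i)$. Both $q_i$ and $q_{i+1}$ lie in $g^iZ$. By $(*)$ and \eqref{eq:away}, they are joined by a path of length at most $C\lambda^i$ that stays at distance at least $\lambda^i/C-C$ from $\gamma$.

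Fix three Morse rays from $e$ that follow independent loxodromic elements. In $X$, the point $q_n$ is within $C$ of $\gamma$. Among the translates of the three rays by $q_n$, at most one follows $\gamma$ forwards for a long time in $X$, and at most one follows it backwards. So one of the translates, say $\alpha_n$, satisfies $d_X(\alpha_n(t),\gamma)\ge t/C-C$. Since also $d(\alpha_n(t),\gamma)\ge\lambda^n/C-C-t$, we obtain
\begin{equation}\label{eq:ray}
d(\alpha_n(t),\gamma)\ge(t+\lambda^n)/C-C .
\end{equation}
Let $\eta_n$ be the endpoint of $\alpha_n$. The path that runs from $e$ through $q_0,\dots,q_n$ and then along $\alpha_n$ is escaping, with constants that depend on $\lambda$ but not on $n$. By Lemma~\ref{lem:CM}, $\eta_n$ does not converge to $\zeta$.

\emph{Convergence in the Martin boundary.} Let $O$ be a closed neighborhood of $\Phi(\zeta)$, and let $A$ be given by Proposition~\ref{prop:escape}. Suppose that $\Phi(\eta_n)\notin O$. By Lemma~\ref{lem:straight}, there is a $(4L_\mu,A)$-escaping $Q$-quasi-geodesic $c$ from $e$ to a point of $\alpha_n$, where $Q=2L_\mu$.

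Put $D=D(3Q)$, for a common gauge of the three rays. Let $s$ be the first time at which $c$ is within $D$ of $\alpha_n$, say of $\alpha_n(t)$. We claim that $t\le10(|q_n|+D)$. Otherwise, consider the path that goes geodesically from $q_n$ to $e$, follows $c[0,s]$, and goes geodesically to $\alpha_n(t)$. It has length at most $3Qt$ and stays farther than $D$ from the middle third of $\alpha_n[0,t]$, contradicting Lemma~\ref{lem:rec}. It follows that $s,t\le C(n+\lambda^n)$.

Now travel from $e$ to $g^n$ as follows. Follow $c[0,s]$, cross to $\alpha_n(t)$, and go back along $\alpha_n$ to $q_n$. Then use $(*)$ to pass through the points $g^np(2^{-j}\lambda^n)$, $j=1,2,\dots$, until $g^n$ is at bounded distance. We bound the sum in \eqref{eq:qh} using the escaping property, \eqref{eq:ray} and \eqref{eq:away} on the respective parts. The result is
\[
n\le CA+C\log(2+n+\lambda^n).
\]
Choose $\lambda$ so that $C\log\lambda<1/2$. Then this inequality bounds $n$ in terms of $A$. So $\Phi(\eta_n)\in O$ for all large $n$.
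\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hhg}]
The group is non-amenable, so Theorem~\ref{thm:map} applies. Necessity follows from Propositions~\ref{prop:dichotomy} and~\ref{prop:spiral}. For sufficiency we recall the argument of \cite{CDG}. By \cite{GGPY}, the identity extends to a continuous map from $\partial_\mu\Gamma$ to the Bowditch boundary. Its composition with $\Phi$ is a topological embedding by \cite[Theorem~7.6]{CM}. Hence $\Phi^{-1}$ is continuous.
\end{proof}

\section{An amenable counterexample}\label{sec:amenable}

The group will be a limit of virtually free HNN extensions of finite groups, like the amenable lacunary hyperbolic groups of Olshanskii, Osin and Sapir \cite{OOS}. At infinitely many stages we add a relator that gives an initial segment of $\gamma$ a detour. The detour is much longer than the segment, so $\gamma$ stays Morse. But it is much shorter in the Green metric, so the random walk uses it, and we are free to choose the direction in which it starts.

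\subsection{A tower of virtually free groups}
Let $\Gamma_0=\langle a,t\mid a^2\rangle$, and let $\mu$ be uniform on $\{a,t,t^{-1}\}$. The Cayley graph of $\Gamma_0$ is a trivalent tree. Put $a_i=t^iat^{-i}$. The \emph{height} $\hgt$ is the exponent sum of $t$. The \emph{girth} of a homomorphism is the least length of a non-trivial element of its kernel.

All the groups in the tower lie between $\Gamma_0$ and its quotient $\mathsf L=(\Z/2)\wr\Z$. So their transition probabilities are bounded by those of $\mathsf L$, which decay faster than every power of the time because $\mathsf L$ has exponential growth \cite[Section~14]{Wo}.

The group at level $v$ is an HNN extension
\[
\Gamma_v=\langle B_v,t\mid ta_it^{-1}=a_{i+1},\ 0\le i<v\rangle
\]
of a finite group $B_v=\langle a_0,\dots,a_v\rangle$. It is virtually free and non-amenable.

To pass to the next level, put $P=\langle a_0,\dots,a_{v+1}\rangle\le\Gamma_v$. Choose a homomorphism $\pi$ on $\Gamma_v$ such that $\pi(P)$ is finite and the map to $\mathsf L$ factors through $\pi$. Set $B_{v+1}=\pi(P)$. Conjugation by $\pi(t)$ provides the isomorphism that defines $\Gamma_{v+1}$, and $\pi$ factors through $\Gamma_{v+1}$. So the girth $\mathfrak g_{v+1}$ of $\Gamma_v\to\Gamma_{v+1}$ is at least the girth of $\pi$.

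In an \emph{ordinary step}, $\pi$ is the product of the map to $\mathsf L$ with a finite quotient. By residual finiteness, its girth can be arbitrarily large. Whatever the steps, the kernel of $\hgt$ in the limit group $\Gamma$ is locally finite.

A \emph{chamber} of $\Gamma_v$ is a connected component of the subgraph spanned by $v+1$ consecutive heights. The chambers are the translates of $\cF_v=B_v\{1,t,\dots,t^v\}$, whose stabilizer is $B_v$. Let $D_v$ be the diameter of the graph $\cF_v$. For $v\ge1$, a \emph{wall} is a component for $v$ consecutive heights. A wall has intrinsic diameter at most $D_{v-1}$ and lies in two chambers.

Chambers and walls are the vertices and edges of the Bass--Serre tree $T$ of $\Gamma_v$. The chambers containing a given element form a segment of $T$, and for $v\geq1$ each edge of the Cayley graph lies in a chamber. Hence each wall has two \emph{sides}, the unions of the chambers in the two half-trees, and every path from one side to the other meets the wall. In particular, a path that leaves a chamber and returns does so through a single wall.

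We will choose numbers $\ell_j\geq 20j$. A reduced word, or a path that it labels, is \emph{tame up to level $v$} if, for $1\le j\le v$, each subword whose heights differ by at most $j$ has length at most $\ell_j$. Put $\Delta_j=\ell_j+D_{j-1}$. Every step will satisfy
\begin{equation}\label{eq:girth}
\mathfrak g_j\ge(10+j^{1/3})\Delta_j .
\end{equation}

\begin{lemma}\label{lem:tame}
Assume \eqref{eq:girth} for $j\le v$, where $v\geq1$. Let $\alpha$ be a path in $\Gamma_v$ that is tame up to level $v$.
\begin{enumerate}
\item If the endpoints of $\alpha$ lie in a chamber or in a wall, then so does $\alpha$.
\item Every path joining the endpoints of $\alpha$ passes within $\Delta_v$ of every vertex of $\alpha$.
\item The path $\alpha$ is the only geodesic between its endpoints. If $\alpha$ is bi-infinite and lies in a bounded neighborhood of a geodesic line, then it coincides with that line.
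\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction. Statement (3), and statement (1) for chambers, are clear in the tree $\Gamma_0$.

(1) It suffices to treat walls. Suppose that some tame path starts and ends in a wall $\cW$ and leaves it, and let $\alpha$ be a shortest such path. Its second vertex lies in $\cF\setminus\cW$ for a chamber $\cF\supset\cW$. An excursion of $\alpha$ out of $\cF$ would be a shorter example. So $\alpha\subset\cF$, and $\alpha$ has length at most $\ell_v$.

Close $\alpha$ up by a path of length at most $D_{v-1}$ in $\cW$. The resulting loop is shorter than $\mathfrak g_v$, so it lifts to a loop in $\Gamma_{v-1}$. There the closing path lies in a chamber with the same heights as $\cW$. By induction, so does the lift of $\alpha$. Hence $\alpha\subset\cW$, a contradiction.

(2) Fix a vertex $\alpha(i)$. Among the chambers containing it, choose $\cF$ so that the last time $i'$ at which $\alpha$ is in $\cF$ is maximal. By (1), $i'-i\le\ell_v$. If $\alpha(i')$ is the final vertex, we are done.

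Otherwise $\alpha$ leaves $\cF$ for good through a wall $\cW$ containing $\alpha(i')$, and enters the other chamber $\cF'$ containing $\cW$. So it ends on the side of $\cF'$. If $\alpha$ also started on that side, it would meet $\cW$ by time $i$. Then (1) would give $\alpha(i)\in\cW\subset\cF'$, contradicting the choice of $\cF$. So every path joining the endpoints meets $\cW$, and $\cW\subset B(\alpha(i),\Delta_v)$.

(3) Let $\beta$ be a geodesic with the same endpoints as $\alpha$. By (2), each vertex of $\alpha$ is joined to $\beta$ by a rung of length at most $\Delta_v$. We take the rungs at the endpoints to be trivial. The rungs cut the bigon into loops of length at most $4\Delta_v+2<\mathfrak g_v$. So the bigon lifts to $\Gamma_{v-1}$, where $\beta$ is still geodesic, and induction applies.

For lines, apply (2) to longer and longer segments of $\alpha$ to obtain the rungs. The resulting ladder lifts to $\Gamma_{v-1}$ in the same way.
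\end{proof}

\begin{lemma}\label{lem:morse}
If \eqref{eq:girth} holds for all $j$, then a ray $\gamma$ that is tame at all levels is a Morse geodesic of $\Gamma$.
\end{lemma}

\begin{proof}
The ray is geodesic in each $\Gamma_v$, hence in $\Gamma$. Let $c$ be a $Q$-quasi-geodesic with endpoints on $\gamma$. Among the vertices of $\gamma$ between these endpoints, let $p$ be farthest from $c$, at distance $\varrho$.

Take the points of $\gamma$ at distance $2\varrho$ on either side of $p$, or the endpoints of $c$ if these are closer. They are joined, via $c$, by a path of length at most $(6Q+2)\varrho$ that stays at distance at least $\varrho$ from $p$. Together with $\gamma$, this path forms a loop of length at most $(6Q+6)\varrho$.

Let $v$ be the first level at which this loop closes up. If $v=0$, then $\varrho=0$. Otherwise Lemma~\ref{lem:tame}(2) gives $\varrho\le\Delta_v$, and so $\mathfrak g_v\le(6Q+6)\Delta_v$. By \eqref{eq:girth}, $v$ is bounded in terms of $Q$, and therefore so is $\varrho$. Since $c$ is a quasi-geodesic, it then lies in a neighborhood of $\gamma$ whose size depends only on $Q$.
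\end{proof}

\subsection{Cheap and expensive elements}
Let $o\in T$ be the vertex $\cF_v$. On $\Gamma_v$, the metrics $d$ and $d_G$ are both quasi-isometric to the metric induced by the orbit of $o$. Both are additive, up to a constant, along word geodesics and along geodesics of $T$. For $d_G$ this is Ancona's inequality \cite{An}. We write $\tau$, $\tau_G$ and $\|\cdot\|$ for the stable translation lengths in $d$, in $d_G$ and in $T$. In this subsection and the next, $v$ exceeds a large absolute constant.

The next lemma uses dihedral lamps whose two generators are placed far apart, as in Brieussel and Zheng \cite{BZ}.

\begin{lemma}\label{lem:cheap}
The step from $\Gamma_{v-1}$ to $\Gamma_v$ can be made, with arbitrarily large girth, so that $P\le\Gamma_v$ contains an element $k$ of infinite order with
\[
\tau_G(k)\le\frac{2\log(9v)}v\,\tau(k).
\]
\end{lemma}

\begin{proof}
Let $\mathbb D=\langle s_1,s_2\mid s_1^2,s_2^2,(s_1s_2)^{4m}\rangle$. Send $t$ to the shift of $\mathbb D\wr\Z$, and send $a$ to the configuration with $s_1$ at site $0$ and $s_2$ at site $-v$. The images of $a_0,\dots,a_{v-1}$ are commuting involutions, as in $\mathsf L$, so this defines a homomorphism on $\Gamma_{v-1}$. At site $0$, the element $a_0$ contributes $s_1$, the element $a_v$ contributes $s_2$, and the other $a_i$ contribute nothing.

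Let $\pi$ be the product of this homomorphism with that of a fixed ordinary step. Then $|B_v|=O(m)$ as $m\to\infty$.

Consider the following cycle for the walk on $\Gamma_v$, starting from height $0$. The walk takes the steps $a,t$; it reaches height $v$ before height $0$; it takes the steps $a,t^{-1}$; it reaches height $0$ before height $v$. By gambler's ruin, the cycle has probability $(9v)^{-2}$. After $m$ cycles, the walk is at an element of $B_v$ whose lamp at site $0$ is $(s_1s_2)^m$. So one such element $h$ satisfies
\[
d_G(e,h)\le2m\log(9v)+O(\log m).
\]
Any word for $h$ contains $2m$ letters $a$ that lie alternately at heights $0$ and $v$. Hence $|h|\ge(2m-1)v$.

Put $k=ha_{v+1}$ and $\cW=\cF_v\cap t\cF_v$. We have $d(\cW,h\cW)\ge|h|-2D_{v-1}-2$, which is positive for large $m$. The element $h$ preserves $\cF_v$. The element $a_{v+1}$ preserves $t\cF_v$ but not $\cW$, as one sees in $\mathsf L$. So $\cW,h\cW,k\cW,kh\cW,k^2\cW,\dots$ are the consecutive edges of a geodesic in $T$. It follows that $\tau(k)\ge2mv-O(1)$, while $\tau_G(k)\le2m\log(9v)+O(\log m)$. Now take $m$ large.
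\end{proof}

A \emph{block} is a word
\[
a\,(ta)(ta^{\epsilon_2})\cdots(ta^{\epsilon_v})(ta)\,t^{-(v+1)},\qquad\epsilon_i\in\{0,1\}.
\]
It represents an element of $P$ and has length at most $4v$. A \emph{zigzag} is a product of blocks. In a zigzag, a subword whose heights differ by at most $j\le v$ changes vertical direction at most once, so it has length at most $4j+2$. Thus zigzags are tame up to level $v$. A zigzag $x$ with $b$ blocks is \emph{expensive} if $\tau_G(x)\ge bv/2$.

\begin{lemma}\label{lem:expensive}
Given $\Gamma_v$ and $J$, for all large $b$ there are expensive zigzags $x_1,\dots,x_{2J}$ with $b$ blocks whose axes in $T$ lie in distinct orbits. The stabilizer of each of these axes is infinite cyclic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tame}(3), the $2^{b(v-1)}$ zigzags with $b$ blocks represent distinct elements. Since $\rho(\mu)<1$ on $\Gamma_v$,
\[
\sum_{|g|\le l}G(e,g)\le\sum_n\min\big(1,3^{l+1}\rho(\mu)^n\big)=O(l).
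\]
So only $O(be^{0.6bv})$ of these zigzags have $d_G(e,x)\le0.6bv$, and this is a vanishing proportion as $b\to\infty$. The powers of $x$ are geodesic words, so $\tau_G(x)\ge d_G(e,x)-O(1)$. Hence most zigzags are expensive.

Suppose that $g$ maps the axis of $x$ to the axis of $x'$. By Lemma~\ref{lem:tame}(3), it maps the line labelled by the powers of $x$ onto the corresponding line for $x'$. It preserves orientation, because letters $a$ occur in the interior of the ascents but not of the descents. So the blocks of $x'$ are a cyclic permutation of those of $x$, and we can choose $2J$ expensive zigzags with axes in distinct orbits. Taking $x'=x$, we see that the stabilizer of the axis acts freely by translations on a line.
\end{proof}

For an expensive zigzag $x$, put $\varphi_x=\lim_nK(\cdot,x^n)$. This limit exists by \cite{An} and is a positive harmonic function on $\Gamma_v$.

\begin{lemma}\label{lem:points}
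Let $w\ge i\ge1$. If $v$ is large in terms of $w$ alone, then for every expensive zigzag $x$ there are elements $g\in Pt^{\mathsf h}$, with $w\le\mathsf h\le v-w$, of each of the following two types:
\begin{enumerate}
\item $|\log\varphi_x(gy)-\log\varphi_x(g)|\le1/i$ for all $|y|\le i$;
\item $\log\varphi_x(gs)-\log\varphi_x(g)\ge1/16$ for some generator $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nabla_s(g)=\log\varphi_x(gs)-\log\varphi_x(g)$. Then $|\nabla_s|\le\log3$.

(1) Let $\chi(y)=e^y-1-y\ge0$. Harmonicity gives $\sum_s\chi(\nabla_s(g))=-\sum_s\nabla_s(g)$. When we sum over $g\in\cF_v$, only the $2|B_v|$ edges leaving $\cF_v$ contribute to the right side. So the average of $\sum_s\chi(\nabla_s)$ on $\cF_v$ is at most $2\log3/(v+1)$.

Hence the proportion of points of $\cF_v$ at which some $|\nabla_s|$ exceeds $1/i^2$ tends to $0$ as $v\to\infty$. For $|y|\le i$, the map $g\mapsto gy$ sends the points of $\cF_v$ with height in $[w,v-w]$ injectively into $\cF_v$. So for large $v$, some such $g$ has no exceptional point within distance $i$.

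(2) Additivity of $d_G$ gives $\log\varphi_x(x^n)\ge nbv/2-O(1)$. The word $x^n$ has at most $4nbv$ edges. At most $3(2w+1)nb$ of them start at a height outside $[w,v-w]$. For large $v$ and $n$, the other edges therefore contribute at least $nbv/4$ to $\log\varphi_x(x^n)$. One of them contributes at least $1/16$.
\end{proof}

\subsection{Adding a detour}

\begin{proposition}\label{prop:detour}
Suppose that $\Gamma_v$ satisfies \eqref{eq:girth} for $j\le v$ and contains $k$ as in Lemma~\ref{lem:cheap}. There is an expensive zigzag $x$ with the following property. Let $\mathsf h\in\Z$, $u,z\in t^{-\mathsf h}P$ and $i\ge1$. Then there are arbitrarily long zigzags $\sigma$, each with a step $\Gamma_v\to\Gamma_{v+1}$ of girth at least $\sqrt v\,|\sigma|/9$, such that
\[
\left|K_\Gamma(y,u\sigma)-\frac{\varphi_x(z^{-1}y)}{\varphi_x(z^{-1})}\right|\le\frac1i\qquad\text{for all }|y|\le i,
\]
provided that all later steps have large enough girth. Here $K_\Gamma$ is the Martin kernel of the limit group.
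\end{proposition}

\begin{proof}
Write $\Lambda=\Gamma_v$. We choose $\lambda\in(0,1/6)$ small and then $J$ large, both in terms of $\Lambda$ alone. Take $x_1,\dots,x_{2J}$ from Lemma~\ref{lem:expensive}, with $b$ so large that some integer $q$ satisfies $v^{3/2}b\le q\tau(k)\le2v^{3/2}b$. Put $x=x_{J+1}$.

Fix a free normal subgroup $N$ of finite index in $\Lambda$. Let $n\to\infty$ through even multiples of the index; implied constants do not depend on $n$. Put
\[
\sigma=x_1^{n^2}\cdots x_J^{n^2},\qquad
\omega=z\,\big(x_{J+1}^nk^{qn^2}\big)\cdots\big(x_{2J}^nk^{qn^2}\big)\,z^{-1}u,\qquad r=\omega(u\sigma)^{-1}.
\]
Then $r$ lies in $N\cap t^{-\mathsf h}Pt^{\mathsf h}$ and is trivial in $\mathsf L$. Let $R$ be the normal closure of $r$ in $\Lambda$, and put $M=Jbvn^2$.

\emph{Step 1: the axis of $r$.} We have $\tau_G(x_j)/\tau(x_j)\ge1/8>\tau_G(k)/\tau(k)$. Since the stabilizer of the axis of $x_j$ is cyclic, the axis of $k$ is not a translate of it. The action on $T$ is proper and cocompact, so distinct translates of the axes of $k$ and of the $x_j$ have uniformly bounded overlaps.

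Consequently, up to bounded gaps and overlaps, the axis of $r$ is a concatenation of \emph{syllables}. There is one syllable in each period for each of the $3J$ powers in $r$. It is the intersection of the axis of $r$ with a translate of the axis of the corresponding element, and it has length at least $n-O(1)$. For large $n$, additivity and the choice of $q$ give
\begin{equation}\label{eq:sizes}
\begin{gathered}
|\sigma|\le4M,\qquad\tau(r)\ge\sqrt v\,M-O(1),\qquad\tau_G(r)\ge M/2-O(1),\\
d_G(e,\omega)\le\frac{4\log(9v)}{\sqrt v}\,M+o(M)\le M/10 .
\end{gathered}
\end{equation}
Moreover, each syllable has length at most $C_\Lambda\|r\|/J$, where $C_\Lambda$ depends only on $\Lambda$.

\emph{Step 2: small cancellation.} Let $\mathcal A$ be the axis of $r$, and suppose that $\mathcal A\cap g\mathcal A$ contains four consecutive syllables of $\mathcal A$. One of the middle two, say $I$, lies on a translate $\mathcal A'$ of the axis of some $x_j$. It shares a long segment with a syllable of $g\mathcal A$, which must then also lie on $\mathcal A'$.

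Each $x_j$ occurs once in a period. So after multiplying $g$ on the right by a power of $r$, we may assume that this syllable is $gI$ and that $g$ preserves $\mathcal A'$. The line $g\mathcal A$ contains $I$ and the two adjacent edges of $\mathcal A$, which are not in $\mathcal A'$. Therefore $gI=g\mathcal A\cap\mathcal A'=I$. The stabilizer of $\mathcal A'$ is torsion-free, so $g=1$.

It follows that if $J$ is large, distinct translates of $\mathcal A$ overlap in less than $\lambda\|r\|$, and no element reverses $\mathcal A$. Project the segments of length $\|r\|$ of these translates to the finite graph $N\backslash T$. They form a symmetrized $C'(\lambda)$ set of words in its edges. The group so presented is the free product of $N/R$ with a free group. By Wise \cite{Wi} and Agol \cite{Ag}, finitely presented $C'(1/6)$ groups are residually finite. Hence $\Lambda/R$ is residually finite.

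\emph{Step 3: the weight of $R$.} Let $g\in R\setminus\{1\}$. By Greendlinger's lemma \cite[Theorem~V.4.4]{LS}, the geodesic $[o,go]$ contains a segment $[fo,f'o]$ of the axis of a conjugate $r'$ of $r^{\pm1}$, with $d_T(f'o,r'fo)\le3\lambda\|r\|$.

Let $\mathsf m$ be $d$ or $d_G$, with stable length $\tau_{\mathsf m}$. If $\lambda$ is small and $n$ is large, then $\mathsf m(f',r'f)\le\tau_{\mathsf m}(r)/10$. Put $g'=r'^{-1}g\in R$. Then
\[
\mathsf m(f,f')\ge\tfrac9{10}\tau_{\mathsf m}(r),\qquad
\mathsf m(f,g')=\mathsf m(r'f,g)\le\mathsf m(f',g)+\tfrac1{10}\tau_{\mathsf m}(r).
\]
Additivity along $[o,go]$ now yields, for large $n$,
\begin{equation}\label{eq:dehn}
\mathsf m(e,g)\ge\mathsf m(e,f)+\mathsf m(f,g')+\tau_{\mathsf m}(r)/2 .
\end{equation}
Taking $\mathsf m=d$ and using \eqref{eq:sizes}, we see that $\Lambda\to\Lambda/R$ has girth at least $\sqrt v\,|\sigma|/9$.

The element $g$ is determined by $(g',f,r')$, and for each $f$ there are at most $2|B_v|\,\|r\|$ choices of $r'$. Also,
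\[
\sum_{g'\in R}\sum_{f\in\Lambda}G(e,f)G(f,g')=\sum_j(j+1)\mu^{*j}(R)=O(1),
\]
because $R$ is trivial in $\mathsf L$. So \eqref{eq:dehn} with $\mathsf m=d_G$, together with \eqref{eq:sizes}, gives
\begin{equation}\label{eq:weight}
\sum_{g\in R\setminus\{1\}}F(e,g)=O\big(Me^{-M/4}\big).
\end{equation}

\emph{Step 4: the Martin kernel.} In $\Lambda/R$ we have $u\sigma=\omega$, so
\[
G_{\Lambda/R}(y,u\sigma)=\sum_{g\in R}G(y,g\omega).
\]
The triangle inequality for $d_G$ gives
\[
\frac{G(y,g\omega)}{G(y,\omega)}\le e^{2d_G(e,y)+2d_G(e,\omega)}F(e,g).
\]
By \eqref{eq:sizes} and \eqref{eq:weight}, the terms with $g\ne1$ therefore contribute a proportion $O(Me^{-M/20})$ for each fixed $y$.

By Step~1, $\omega$ converges to the end $zx^{+\infty}$ of $\Lambda$ as $n\to\infty$. So \cite{An} gives
\[
K_{\Lambda/R}(y,u\sigma)\longrightarrow\varphi_x(z^{-1}y)/\varphi_x(z^{-1}).
\]
Fix $n$ so large that the error is less than $1/(2i)$ for $|y|\le i$.

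Let $\pi$ be the product of the map to $\mathsf L$ with a finite quotient of $\Lambda/R$ of very large girth. Since $r$ is conjugate into $P$, it is trivial in $\Gamma_{v+1}$. So we have maps $\Lambda\to\Lambda/R\to\Gamma_{v+1}\to\pi(\Lambda)$, and $\mathfrak g_{v+1}\ge\sqrt v\,|\sigma|/9$.

If the later steps also have very large girth, then so does $\Lambda/R\to\Gamma$. The transition probabilities from $y$ to $u\sigma$ then agree in $\Lambda/R$ and $\Gamma$ up to a very large time. The remaining tails of both Green functions are bounded by the tail for $\mathsf L$. So $K_\Gamma(y,u\sigma)$ is within $1/(2i)$ of $K_{\Lambda/R}(y,u\sigma)$ for $|y|\le i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:amenable}}
We construct levels $v_i$ and words $u_i$, each a prefix of the next, starting from $v_0=-1$ and $u_0=t^{-1}$. We set
\[
\ell_j=2|u_{i-1}|+20j\qquad\text{for }v_{i-1}<j\le v_i .
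\]
Every step is taken with girth large enough for all earlier uses of Proposition~\ref{prop:detour}.

Suppose that $u_{i-1}$ and $\Gamma_{v_{i-1}+1}$ have been constructed. Put $w=|u_{i-1}|+i$, and choose $v=v_i\ge v_{i-1}+2$ large enough for Lemma~\ref{lem:points}. Reach $\Gamma_{v-1}$ by ordinary steps, and $\Gamma_v$ by Lemma~\ref{lem:cheap}, always respecting \eqref{eq:girth}.

Let $x$ be given by Proposition~\ref{prop:detour}. Let $g\in Pt^{\mathsf h}$ be given by Lemma~\ref{lem:points}, of type (1) if $i$ is even and of type (2) if $i$ is odd. Extend $u_{i-1}$ by a power of $t^{-1}$ to a word $u$ that ends at height $-\mathsf h$. The heights of $u$ stay in $[-\mathsf h,v+1-\mathsf h]$, so $u\in t^{-\mathsf h}P$.

Apply Proposition~\ref{prop:detour} with $z=g^{-1}$, and put $u_i=u\sigma$. If $\sigma$ is long enough, then
\[
\Delta_{v+1}=2|u_i|+20(v+1)+D_v\le3|\sigma|.
\]
So $\mathfrak g_{v+1}\ge\sqrt v\,\Delta_{v+1}/27$, which gives \eqref{eq:girth} because $v$ is large. This completes the induction.

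Let $\gamma$ be the ray from $e$ whose label has the prefixes $u_i$. Its label is reduced. Let $v_{i-1}<j\le v_i$. After the prefix $u_{i-1}$, consecutive changes of vertical direction occur at heights that differ by more than $j$. So a subword whose heights differ by at most $j$ has length at most $|u_{i-1}|+4j+2$. Thus $\gamma$ is tame at all levels, and it is a Morse geodesic by Lemma~\ref{lem:morse}.

The same bound shows that the line formed by $\gamma$, the edge $[e,a]$ and $a\gamma$ is tame at all levels, hence geodesic. So $\gamma$ and $a\gamma$ represent distinct points of $\partial_M\Gamma$. The group $\Gamma$ is (locally finite)-by-$\Z$, and the walk is transient because $\Gamma$ maps onto $\mathsf L$.

By construction,
\[
K_\Gamma(\cdot,u_{2i})\longrightarrow1,\qquad\liminf_{i\to\infty}\ \max_{s\in\{a,t^{\pm1}\}}K_\Gamma(s,u_{2i+1})\ge e^{1/16}.
\]
So $\gamma$ does not converge in the Martin compactification. Finally, for every $g\in\Gamma$,
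\[
K_\Gamma(y,gu_{2i})=\frac{K_\Gamma(g^{-1}y,u_{2i})}{K_\Gamma(g^{-1},u_{2i})}\longrightarrow1 .
\]
So every translate of $\gamma$ accumulates at the constant function $1$. \qed

\end{document}
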